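\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\mypar}[1]{\vspace{0.03in}\noindent{\bf #1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Distributed Detection over Noisy Networks:\\ The Optimal Error Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sensors test a binary hypothesis in Gaussian noise and talk to their neighbors over Gaussian links, under a mean square power constraint. Both noises may be spatially correlated. We determine exactly which error exponents the sensors can achieve simultaneously, over \emph{all} distributed detectors and at every power level. The exponent of a sensor is the smaller of the centralized Chernoff information and four times the minimum of an explicit quadratic form over the cuts that contain the sensor. Hence, above a finite power threshold, every sensor has the centralized exponent. We also determine the optimal exponents of \emph{linear} detectors, which are given by minimizing the same form over real vectors. No linear detector is centrally optimal at more than one sensor. Our converse also closes a gap left by Kim, Lapidoth and Weissman for the Gaussian channel with active noisy feedback.
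\end{abstract}

\noindent\textbf{Keywords:} Distributed detection, noisy links, Chernoff information, minimum cut, consensus+innovations.

\section{Introduction}

A network of $N$ sensors has to decide between two hypotheses from a stream of measurements. A fusion center holding all the data up to time $k$ would err with probability about $e^{-Ck}$, where $C$ is the Chernoff information. With no fusion center, each sensor relies on its own measurements and on noisy copies of what its neighbors broadcast. We ask how much of $C$ survives.

Jakoveti\'c, Moura and Xavier~\cite[Theorem~3]{JMX} showed that a linear consensus+innovations recursion gives every sensor a positive exponent. Their lower bound is below $C$ at every positive level of communication noise, and their upper bounds concern one family of weight sequences. We keep their sensing and communication model, allow every detector that respects a given transmit power, and answer three questions.

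\begin{enumerate}
\item \emph{What are the best exponents?} Theorem~\ref{thm:main} gives the exact set of achievable exponent vectors, in terms of a quadratic form evaluated on the cuts of the network.
\item \emph{What does linearity cost?} Theorem~\ref{thm:lin} gives the optimal exponents of linear detectors. Any linear detector, including that of~\cite{JMX} with any weights, can be replaced by a detector of the same power whose exponents are four times as large or equal to $C$.
\item \emph{How much communication noise is harmless?} Corollary~\ref{cor:payoff} gives a necessary and sufficient condition for all sensors to attain $C$. It is met at finite power on every connected network.
\end{enumerate}

\mypar{Brief comment on the literature} Without additive link noise, consensus+innovations detectors can attain $C$~\cite{Bajovic}, and the remaining loss in the prefactor is the subject of~\cite{Carpentiero}. With link noise, \cite{Kar} proves consistency and obtains exponential decay for identical sensors, and \cite{JMX} obtains it for arbitrary sensors. We know of no earlier determination of the optimal exponents in this model.

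The closest work in information theory is by Kim, Lapidoth and Weissman~\cite{KLW}. They send one known bit between two terminals over a Gaussian channel with active noisy feedback; \cite{PD} treats more messages. We take from~\cite{KLW} the idea that an expected power constraint permits strong transmissions on rare occasions. We combine it with local typicality tests, as used in zero-rate hypothesis testing~\cite{Han}. The upper and lower bounds of~\cite{KLW} do not match. Our converse is different: it splices together two executions of the detector that share the same noise, in the spirit of the cut-and-paste arguments of communication complexity, and then changes measure. Ling and Scarlett~\cite{LS} prove a max-flow formula for relaying one bit from one source to one destination over independent, pairwise reversible discrete channels. In our problem no node knows the bit, all nodes decide, transmissions are broadcast, and noises are correlated. Also, links in both directions contribute to a cut.

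Linear processing in networks of Gaussian channels, and its electrical analogy, go back to Elias~\cite{Elias}. Asymptotically optimal linear codes for two terminals with noisy feedback are given in~\cite{Nam}, and effective resistances describe linear estimation from relative measurements~\cite{BH}. Theorem~\ref{thm:lin} is a result of this kind for a whole sensor network.

\mypar{Paper organization} Section~\ref{sec:model} sets up the problem, and Section~\ref{sec:prelim} gives the assumptions and three lemmas. Section~\ref{sec:results} states the results. The main theorem is proved in Section~\ref{sec:proof} and extended in Section~\ref{sec:ext}. Section~\ref{sec:concl} concludes. The appendices treat linear detectors and the feedback channel.

\mypar{Notation} The all-ones vector is $1$, the indicator vector of a set $\cS$ is $1_\cS$, and $\circ$ is the entrywise product. We write $D(X\|Y)$ for the Kullback--Leibler divergence between the laws of $X$ and $Y$, and $\mathcal Q$ for the standard normal tail. Logarithms are natural, and $\mathrm{sign}(0)=1$.

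\section{Binary Hypothesis Testing over a Noisy Network}
\label{sec:model}

\subsection{Network}

Let $\cV=\{1,\dots,N\}$, $N\ge2$. In slot $k$, sensor $j$ broadcasts a real number $u_j(k)$. The network delivers
\[
r(k)=A\,u(k)+\nu(k)\in\mathbb R^d ,
\]
where $A$ is a fixed $d\times N$ matrix and $\nu(k)$ is the communication noise. Coordinate $e$ of $r(k)$ is seen by one sensor only, its owner $o(e)$. There is an arc $j\to i$ if $A_{ej}\neq0$ for some $e$ with $o(e)=i$. An undirected graph gives two main examples.
\begin{itemize}
\item \emph{Separate reception:} sensor $i$ sees $u_j(k)+\nu_{ij}(k)$ for each neighbor $j$.
\item \emph{Summed reception:} sensor $i$ sees only the sum of these numbers, so $A$ is the adjacency matrix. The detector of~\cite{JMX} uses only this sum.
\end{itemize}

\subsection{Isolated and centralized detectors}

Label the hypotheses $\theta=\pm1$. We take them equally likely, since positive priors do not affect exponents. After subtracting the midpoint of the two mean vectors, the observations are
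\[
y(k)=\theta m+\zeta(k)\in\mathbb R^N ,
\]
and sensor $i$ sees $y_i(k)$. Let $S_\zeta$ and $S_\nu$ be the covariances of $\zeta(k)$ and $\nu(k)$. Put $\|v\|_\zeta^2=v^\top S_\zeta^{-1}v$ and $\|v\|_\nu^2=v^\top S_\nu^{-1}v$. The optimal exponents of the centralized detector and of sensor $i$ in isolation are
\[
C=\tfrac12\|m\|_\zeta^2,\qquad C_i=\frac{m_i^2}{2[S_\zeta]_{ii}} .
\]

\subsection{Distributed detectors}

In a \emph{distributed detector}, $u_i(k)$ is a measurable function of $y_i(1),\dots,y_i(k)$ and of what sensor $i$ received before slot $k$. At the end of each slot, the sensor announces a decision based on everything it has seen. All these functions may also depend on a random seed, independent of $\theta$ and of the noises. Let $P_i^e(k)$ be the error probability of sensor $i$ at time $k$, and let
\[
E_i=\liminf_{k\to\infty}-\frac1k\log P_i^e(k).
\]
Given powers $P_1,\dots,P_N>0$, the detector is \emph{admissible} if
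\begin{equation}\label{eq:power}
\limsup_{k\to\infty}\frac1k\sum_{t=1}^k\E\,u_j(t)^2\le P_j\qquad\text{for all }j,
\end{equation}
where the expectation includes $\theta$. Some such constraint is needed, for otherwise amplification removes the link noise.

The detector is \emph{linear} if each transmission is an affine function of the sensor's data, and each decision is the sign of such a function. The coefficients are deterministic and may vary with time. The detector of~\cite{JMX} is linear. By \cite[Theorem~3]{JMX}, it has $\E u_j(k)^2\to[\mu_\infty]_j^2$, where $\mu_\infty$ is its limiting mean. So it is admissible whenever $P_j\ge[\mu_\infty]_j^2$ for all $j$.

\subsection{The cost of a cut}

For $\phi\in\mathbb R^N$, define the $d\times N$ matrix $A_\phi$ by $[A_\phi]_{ej}=(\phi_{o(e)}-\phi_j)A_{ej}$. It is linear in $\phi$, vanishes for constant $\phi$, and satisfies
\begin{equation}\label{eq:identity}
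\phi_{o(e)}[As]_e-[A(\phi\circ s)]_e=[A_\phi s]_e,\qquad s\in\mathbb R^N .
\end{equation}
Let $\cK=\{K\in\mathbb R^{N\times N}:K\succeq0,\ K_{jj}\le P_j\text{ for all }j\}$. For $K\in\cK$, set
\[
\Gamma_K(\phi)=\tfrac12\,\mathrm{tr}\big(A_\phi^\top S_\nu^{-1}A_\phi K\big),\qquad
G_K(\phi)=\tfrac12\|m\circ\phi\|_\zeta^2+\Gamma_K(\phi).
\]
Then $G_K(\phi)=\phi^\top M_K\phi$ for a symmetric matrix $M_K\succeq0$, and $G_K(1)=C$. A \emph{cut} is a nonempty set $\cS\subseteq\cV$, and its cost is $G_K(1_\cS)$. The matrix $K$ will be the correlation matrix of the transmitted waveforms.

\section{Modeling Assumptions and Preliminary Results}
\label{sec:prelim}

\subsection{Modeling assumptions}

\begin{assumption}[Gaussian noises]\label{as:1}
The sequences $\zeta(k)\sim\mathcal N(0,S_\zeta)$ and $\nu(k)\sim\mathcal N(0,S_\nu)$ are i.i.d.\ in time and independent of each other, with $S_\zeta\succ0$ and $S_\nu\succ0$.
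\end{assumption}
\begin{assumption}[Connectedness]\label{as:2}
The arcs form a strongly connected graph on $\cV$.
\end{assumption}
\begin{assumption}[Global detectability]\label{as:3}
$m\ne0$.
\end{assumption}

For summed reception, these are exactly the assumptions that \cite{JMX} places on the noises, the graph and the signal. As usual, the model is known when the detector is designed.

\subsection{Splicing executions}

For a fixed seed, an execution of a detector is determined by the pair of sequences $(y,\nu)$.

\begin{lemma}[Splicing]\label{lem:splice}
Fix the seed and $\nu$. Assign to each sensor $i$ a sequence $y^{(i)}$ of observation vectors, and let $u^{(i)},r^{(i)}$ be the signals in the execution on $(y^{(i)},\nu)$. Define
\[
y_i'(k)=y_i^{(i)}(k),\qquad h_e(k)=\sum_jA_{ej}\big(u_j^{(o(e))}(k)-u_j^{(j)}(k)\big).
\]
In the execution on $(y',\nu+h)$, each sensor $i$ observes, transmits, receives and decides exactly as in the execution on $(y^{(i)},\nu)$.
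\end{lemma}
\begin{IEEEproof}
Suppose the claim holds before slot $k$. Then each sensor $j$ transmits $u_j^{(j)}(k)$. The $e$-th received coordinate is
\[
\sum_jA_{ej}u_j^{(j)}(k)+\nu_e(k)+h_e(k)=\sum_jA_{ej}u_j^{(o(e))}(k)+\nu_e(k)=r_e^{(o(e))}(k).
\]
The claim follows by induction.
\end{IEEEproof}

\begin{lemma}\label{lem:kl}
Let $X$ be independent of $\nu=(\nu(1),\dots,\nu(k))$, and let $Y,Y'$ be functions of $X$. Let each $h(t)$ be a function of $X,\nu(1),\dots,\nu(t-1)$. Then
\[
D\big((Y',\nu+h)\,\|\,(Y,\nu)\big)\le D(Y'\|Y)+\tfrac12\sum_{t=1}^k\E\|h(t)\|_\nu^2 .
\]
\end{lemma}
\begin{IEEEproof}
By the chain rule, the left side equals $D(Y'\|Y)+D((Y',\nu+h)\|(Y',\nu))$. By data processing, the second term is at most $D((X,\nu+h)\|(X,\nu))$. Now $X$ and the first $t-1$ terms of $\nu+h$ determine $\nu(1),\dots,\nu(t-1)$ recursively, and hence determine $h(t)$. Given these variables, $\nu(t)+h(t)$ has law $\mathcal N(h(t),S_\nu)$, whose divergence from $\mathcal N(0,S_\nu)$ is $\frac12\|h(t)\|_\nu^2$. Apply the chain rule again.
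\end{IEEEproof}

\subsection{Exchanging numbers}

Our detectors use the following relaying routine, called an \emph{exchange} with gain $g>0$, length $L$ and range $R\in(0,\infty]$. Each sensor $j$ has an input $z_j\in[-R,R]$. Each sensor $i$ obtains a vector of copies $\hat z_i=(\hat z_{ij})_{j\in\cV}$, where $\hat z_{jj}=z_j$.

For each $j$, fix a spanning tree of arcs directed away from $j$. Go through the $T=N(N-1)$ arcs of these trees one at a time, parents before children. On an arc $l\to i$ of the tree of $j$, sensor $l$ sends $g\hat z_{lj}$ for $L$ slots while all others send $0$. Sensor $i$ averages one of its coordinates $e$ with $A_{el}\ne0$, divides by $gA_{el}$, and clips the result to $[-R,R]$. This is $\hat z_{ij}$. The exchange takes $TL$ slots.

\begin{lemma}\label{lem:exchange}
There are a constant $c_0>0$, depending only on the network, and a function $\Xi$ of the link noise during the exchange, such that
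\[
\max_i\|\hat z_i-z\|_\infty\le\Xi,\qquad \Pp(\Xi>\eta)\le2Te^{-c_0Lg^2\eta^2}\quad(\eta>0).
\]
Each transmitted symbol $u$ satisfies $|u|\le gR$ and $\E u^2\le2g^2\max_j\E z_j^2+1/(c_0L)$. If $R=\infty$, each $\hat z_{ij}-z_j$ is a linear function of that link noise, with variance at most $1/(c_0Lg^2)$.
\end{lemma}
\begin{IEEEproof}
Before clipping, each hop adds a centered Gaussian error with variance at most $v/(Lg^2)$, for a network constant $v>0$. Clipping does not increase the distance to $z_j$. Let $\Xi$ be the sum of the absolute values of the $T$ hop errors, and let $c_0=1/(2vT^2)$. A union bound gives the tail estimate. The other claims follow from $\E\Xi^2\le vT^2/(Lg^2)$ and $|\hat z_{lj}|\le\min\{R,|z_j|+\Xi\}$.
\end{IEEEproof}

\section{Optimal Distributed Detection: Performance Analysis}
\label{sec:results}

\subsection{The optimal exponents}

For $K\in\cK$, define
\begin{equation}\label{eq:Estar}
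E_i^\star(K)=\min\Big\{C,\ 4\min_{\cS\ni i}G_K(1_\cS)\Big\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:1}--\ref{as:3} hold.
\begin{enumerate}
\item For every admissible detector, there is $K\in\cK$ such that $E_i\le E_i^\star(K)$ for all $i$.
\item For every $K\in\cK$, there is a deterministic admissible detector with $E_i\ge E_i^\star(K)$ for all $i$. It satisfies \eqref{eq:power} under each hypothesis separately.
\item Given any positive nondecreasing $U(k)\to\infty$, the detector in part 2 can be chosen so that $|u_j(k)|\le U(k)$ surely, for all $j$ and all large $k$. For every $\delta>0$, the exponents $E_i^\star(K)-\delta$ are achieved by an admissible detector with uniformly bounded transmissions.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proof}. We first make three remarks.

\textbf{1. Two ways to err.} The term $C$ accounts for data that would mislead a fusion center. The term $4G_K(1_\cS)$ accounts for a split network. There, all that the sensors in $\cS$ see is typical of the wrong hypothesis, and all that the others see is typical of the right one. No sensor can react strongly to a split, because it would have to react in the same way on an ordinary run.

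\textbf{2. Design of $K$.} Each $G_K(1_\cS)$ is linear in $K$. Maximizing the exponent of one sensor, or of the worst sensor, is therefore a semidefinite program with one constraint for each cut.

\textbf{3. A bound in the parameters of~\cite{JMX}.} Take summed reception on a graph with edge connectivity $\kappa$, and write $\partial\cS$ for the set of edges leaving $\cS$. In~\cite{JMX}, $\mathbf{SSNR}=8C$ and $\mathbf{CSNR}=(\mathbf{SSNR}/N)^2/\|S_\nu\|$. Let every $P_j$ equal $P=(\mathbf{SSNR}/(2N))^2$. The entries of $\mu_\infty$ have average $\sqrt P$, so $P$ is at most the power per sensor spent in~\cite{JMX}. For $K=PI$ we have $\Gamma_K(1_\cS)\ge P|\partial\cS|/\|S_\nu\|$. By Cauchy--Schwarz,
\begin{equation}\label{eq:Ci}
\tfrac12\|m\circ1_\cS\|_\zeta^2\ge C_i\qquad(i\in\cS).
\end{equation}
Hence one detector achieves, at all sensors,
\[
E_i\ge\min\{C,\ 4C_i+\kappa\,\mathbf{CSNR}\}.
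\]

When the link noises are independent, one choice of $K$ is best for all sensors.

\begin{corollary}[Independent links]\label{cor:indep}
Take separate reception, with independent noises $\nu_{jl}$ of variances $\sigma_{jl}^2$. Give the edge $\{j,l\}$ the weight $\gamma_{jl}=\frac12(P_l/\sigma_{jl}^2+P_j/\sigma_{lj}^2)$. The optimal exponent of sensor $i$ is
\[
\min\Big\{C,\ \min_{\cS\ni i}\Big(2\|m\circ1_\cS\|_\zeta^2+4\sum_{\{j,l\}\in\partial\cS}\gamma_{jl}\Big)\Big\},
\]
and a single detector attains these values at all sensors.
\end{corollary}
\begin{IEEEproof}
Here $\Gamma_K(\phi)=\frac12\sum_{l\to j}(\phi_j-\phi_l)^2K_{ll}/\sigma_{jl}^2$. For every $\phi$, this is maximized over $\cK$ by $K=\mathrm{Diag}(P_1,\dots,P_N)$.
\end{IEEEproof}

\subsection{Optimal linear detectors}

Define $E_i^{\rm lin}(K)=\min\{G_K(\phi):\phi\in\mathbb R^N,\ \phi_i=1\}$.

\begin{theorem}\label{thm:lin}
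Let Assumptions~\ref{as:1}--\ref{as:3} hold.
\begin{enumerate}
\item For every admissible linear detector, there is $K\in\cK$ such that $E_i\le E_i^{\rm lin}(K)$ for all $i$.
\item For every $K\in\cK$ with $M_K\succ0$, there is an admissible linear detector with
$E_i=E_i^{\rm lin}(K)=1/[M_K^{-1}]_{ii}$ for all $i$.
\end{enumerate}
The condition $M_K\succ0$ holds if $K\succ0$. It also holds if all $E_i^{\rm lin}(K)$ are positive.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:lin}.
\end{IEEEproof}

The theorem thus describes all vectors of positive exponents that linear detectors achieve. The detector in part 2 is a consensus+innovations recursion with a matrix gain.

\begin{corollary}\label{cor:four}
Let an admissible linear detector have exponents $E_1,\dots,E_N$. Then some admissible detector has exponents at least $\min\{C,4E_i\}$, $i\in\cV$. Moreover, $E_i=C$ for at most one $i$.
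\end{corollary}
\begin{IEEEproof}
Take $K$ from Theorem~\ref{thm:lin}. If $i\in\cS$, then $G_K(1_\cS)\ge E_i^{\rm lin}(K)\ge E_i$, and Theorem~\ref{thm:main} gives the first claim. If $E_i=C=G_K(1)$, then $\phi=1$ minimizes $G_K$ subject to $\phi_i=1$. So $[M_K1]_j=0$ for all $j\ne i$. Two such sensors would force $M_K1=0$, contradicting $C>0$.
\end{IEEEproof}

Suppose that in Corollary~\ref{cor:indep} the sensing noises are independent as well. Add a ground node, joined to each sensor $j$ by an edge of weight $C_j$. The best linear exponent of sensor $i$ is then the \emph{effective conductance} between $i$ and the ground. The best exponent overall is four times the \emph{minimum cut} between them, capped at $C$.

\subsection{Centralized performance and communication payoff}

Following \cite[Definition~7]{JMX}, a detector achieves communication payoff if $\min_iE_i\ge\max_iC_i$. Let
\[
F=4\max_{K\in\cK}\ \min_{\cS\ne\emptyset}G_K(1_\cS).
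\]

\begin{corollary}\label{cor:payoff}
All sensors can attain $C$ simultaneously if and only if $F\ge C$. This holds once the $P_j$ are large enough. Communication payoff is achievable if and only if $F\ge\max_iC_i$. This holds at all positive powers if $\max_iC_i\le4\min_iC_i$.
\end{corollary}
\begin{IEEEproof}
By Theorem~\ref{thm:main}, the best worst-sensor exponent is $\min\{C,F\}$. By \eqref{eq:Ci}, $C\ge\max_iC_i$ and $F\ge4\min_iC_i$. For a cut $\cS\ne\cV$, connectedness gives $A_{1_\cS}\ne0$, so $G_{PI}(1_\cS)\to\infty$ as $P\to\infty$. The cut $\cV$ has cost $C$.
\end{IEEEproof}

With independent sensing and link noises and equal edge weights $\gamma$, the condition $F\ge C$ reads
\[
\gamma\ \ge\ \max_{\emptyset\ne\cS\ne\cV}\frac{C/4-\sum_{j\in\cS}C_j}{|\partial\cS|}.
\]

\mypar{Example} Take a ring of $20$ identical independent sensors with separate reception and i.i.d.\ link noises. Use the power of the detector of~\cite{JMX}, and let $\gamma=C/10$. In the notation of~\cite{JMX}, this is $\mathbf G_c=1/2$. The Laplacian $\mathcal L$ has $\lambda_2<0.1$, so the guarantee of \cite[Theorem~4]{JMX} is
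\[
\frac{C}{1+20/(1+b_0\lambda_2)+40b_0^2}<0.05\,C\qquad\text{for every }b_0>0 .
\]
The best linear exponent is $(C/20)/[(I+2\mathcal L)^{-1}]_{ii}\approx0.15\,C$. The best exponent is $C$ at every sensor, because $4(C/20+2\gamma)=C$.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Subsection~\ref{sub:conv} proves part 1. Subsection~\ref{sub:det} constructs the detector for parts 2 and 3, and Subsection~\ref{sub:an} analyzes it.

\subsection{The converse}
\label{sub:conv}

Run the detector twice with the same seed $\omega$ and the same noises, on $y^+=m+\zeta$ and on $y^-=-m+\zeta$. Let $u^\pm$ be the transmissions, and set
\[
a(t)=\tfrac12\big(u^+(t)-u^-(t)\big),\qquad K_k=\frac1k\sum_{t=1}^k\E\,a(t)a(t)^\top .
\]
Since $a_j^2\le\frac12\big((u_j^+)^2+(u_j^-)^2\big)$, the constraint \eqref{eq:power} gives $\limsup_k[K_k]_{jj}\le P_j$. So $K_k$ converges to some $K\in\cK$ along a subsequence.

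Fix $k$, a cut $\cS$, and $i\in\cS$. Apply Lemma~\ref{lem:splice} with $y^{(j)}=y^-$ for $j\in\cS$, and $y^{(j)}=y^+$ otherwise. This gives
\[
y'(t)=y^+(t)-2\,m\circ1_\cS,\qquad h(t)=-2A_{1_\cS}a(t).
\]
The vector $a(t)$ depends only on $X=(\omega,y^+,y^-)$ and on the link noise before slot $t$. Lemma~\ref{lem:kl}, applied to the first $k$ slots, yields
\begin{equation}\label{eq:div}
D\big((\omega,y',\nu+h)\,\|\,(\omega,y^+,\nu)\big)\le D(y'\|y^+)+4k\,\Gamma_{K_k}(1_\cS).
\end{equation}
Here $D(y'\|y^+)=2k\|m\circ1_\cS\|_\zeta^2$, so the right side equals $4kG_{K_k}(1_\cS)$.

Let $p_\pm\le2P_i^e(k)$ be the error probabilities of sensor $i$ under $\theta=\pm1$. Consider the event that sensor $i$ announces $-1$ at time $k$. On the input $(\omega,y^+,\nu)$ it has probability $p_+$. On the input $(\omega,y',\nu+h)$ it has probability $1-p_-$, by Lemma~\ref{lem:splice}. By data processing, the left side of \eqref{eq:div} is at least $(1-p_-)\log(1/p_+)-\log2$. Therefore, whenever $P_i^e(k)<1/2$,
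\begin{equation}\label{eq:finite}
\big(1-2P_i^e(k)\big)\log\frac1{2P_i^e(k)}\le4k\,G_{K_k}(1_\cS)+\log2 .
\end{equation}
If $E_i=0$, there is nothing to prove. Otherwise $P_i^e(k)\to0$. Dividing \eqref{eq:finite} by $k$ and passing to the subsequence gives $E_i\le4G_K(1_\cS)$. The matrix $K$ does not depend on $i$ or $\cS$. Finally, $E_i\le C$, because a fusion center can simulate the network. This proves part 1.

\subsection{The detector}
\label{sub:det}

Each sensor broadcasts its current guess and checks that all it sees agrees with that guess. If any sensor finds a disagreement, the network computes the centralized test at high gain.

Fix $K\in\cK$. Below, $c$ and $c'$ denote positive constants that depend only on the model, the powers and $K$. Let $s^1,\dots,s^N$ be the columns of $\sqrt N K^{1/2}$. Then
\begin{equation}\label{eq:wave}
\sum_q(s_j^q)^2\le NP_j,\qquad \tfrac12\sum_q\|A_\phi s^q\|_\nu^2=N\,\Gamma_K(\phi).
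\end{equation}

\mypar{Estimates on the observations} If $Z\sim\mathcal N(0,\Sigma/w)$, Markov's inequality for $\exp(w\,v^\top\Sigma^{-1}Z)$ gives
\begin{equation}\label{eq:box}
\Pp(\|Z-v\|_\infty\le\eta)\le\exp\!\big(-w(\tfrac12v^\top\Sigma^{-1}v-\eta\|\Sigma^{-1}v\|_1)\big).
\end{equation}
Let $\bar y(t)$ be the average of $y(1),\dots,y(t)$, and let $f=S_\zeta^{-1}m$. There is a constant $R\ge1$ such that, under either hypothesis $\theta$, for all $t$ and all cuts $\cS$,
\begin{align}
\Pp_\theta(\|\bar y(t)-\theta m\|_\infty>\eta)&\le c\,e^{-c't\eta^2},&&0<\eta\le1,\label{eq:S1}\\
\Pp_\theta(\|\bar y(t)\|_\infty>R)&\le c\,e^{-Ct},\label{eq:S2}\\
\Pp_\theta(\theta f^\top\bar y(t)\le\eta)&\le e^{-t(C-\eta)},&&\eta\ge0,\label{eq:S3}\\
\Pp_\theta(\|\bar y(t)-\theta(1-2\cdot1_\cS)\circ m\|_\infty\le\eta)&\le e^{-t(2\|m\circ1_\cS\|_\zeta^2-c\eta)},&&\eta\ge0.\label{eq:S4}
\end{align}
The first two are Gaussian tail bounds. The third is Markov's inequality for $\exp(-t\theta f^\top\bar y(t))$, since $\theta f^\top\bar y(t)\sim\mathcal N(2C,2C/t)$. The fourth is \eqref{eq:box}.

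\mypar{Epochs} Choose a nonincreasing function $\eps(t)\in(0,1/3]$ with $\eps(t)\ge1/\log(t+1)$ for large $t$. Let $\eps_\infty$ be its limit. Put $t_1=1$ and
\[
\eps_n=\eps(t_n),\quad L_n=\lceil\eps_n^2t_n\rceil,\quad J_n=\lceil\eps_nt_n\rceil,\quad t_{n+1}=t_n+3TL_n+NJ_n .
\]
Slot $1$ is silent, and epoch $n$ consists of the slots $t_n+1,\dots,t_{n+1}$. We use the gains
\[
g_0=\min_j\sqrt{P_j}/R,\qquad g_n=b/\eps_n^2\quad(n\ge1),\qquad b=\sqrt{C/c_0}.
\]
All exchanges in epoch $n$ have length $L_n$ and range $R$. By Lemma~\ref{lem:exchange}, those with gain $g_n$ satisfy
\begin{equation}\label{eq:loud}
\Pp(\Xi>\eps_n)\le2Te^{-Ct_n}.
\end{equation}
The \emph{window} of epoch $n$ is $W_n=\{l<n:t_l\ge\sqrt{t_n}\}$, and we set $w_n=\sum_{l\in W_n}J_l$. Let $z_j$ be $\bar y_j(t_n)$ clipped to $[-R,R]$. Epoch $n$ has four steps.

\emph{Step 1 (guess).} Exchange the $z_j$ with gain $g_0$. Sensor $i$ sets $\hat\theta_i(n)=\mathrm{sign}(f^\top\hat z_i)$.

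\emph{Step 2 (check).} Step 4 of epoch $l$ will consist of $J_l$ periods of $N$ slots. Let $\bar r^q$ and $\bar\nu^q$ be the averages of $r$ and $\nu$ over the $q$-th slots of the $w_n$ periods in the window. Sensor $i$ \emph{complains} unless all of the following hold:
\begin{itemize}
\item[(a)] $\hat\theta_i(l)=\hat\theta_i(n)$ for all $l\in W_n$;
\item[(b)] $|\bar y_i(t_n)-\hat\theta_i(n)m_i|\le\eps_n$;
\item[(c)] $|\bar r_e^q-\hat\theta_i(n)[As^q]_e|\le\eps_n$ for all $q$ and all $e$ with $o(e)=i$.
\end{itemize}
If $W_n$ is empty, nobody complains. Run an exchange with gain $g_n$, with input $1$ at complaining sensors and $0$ elsewhere. A sensor is \emph{alerted} if one of its $N$ copies exceeds $1/2$.

\emph{Step 3 (decide).} Run an exchange with gain $g_n$, with input $z_j$ at alerted sensors and $0$ elsewhere. An alerted sensor $i$ sets $\psi_i(n)=\mathrm{sign}(f^\top\hat z_i)$, using the new copies. Any other sensor sets $\psi_i(n)=\hat\theta_i(n)$.

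\emph{Step 4 (broadcast).} In the $q$-th slot of each of $J_n$ periods, sensor $j$ sends $\hat\theta_j(n)s_j^q$.

Sensor $i$ announces $\psi_i(n)$ at the times $t_{n+1}\le k<t_{n+2}$. Before $t_2$ it announces $1$.

\subsection{Analysis}
\label{sub:an}

Fix $\theta$ and take $n$ large. We write $\delta_n$ for any nonnegative deterministic sequence with $\limsup_n\delta_n\le c\,\eps_\infty$. The constant $c$ does not depend on the function $\eps$.

\mypar{Counting slots} We have $t_{n+1}-t_n\le(3T+N)(\eps_nt_n+1)$. Hence $t_{n+1}\le ct_n$ and $t_{n+2}\le(1+\delta_n)t_n$. The first index $l_0$ of $W_n$ therefore has $t_{l_0}\le c\sqrt{t_n}$, and $l_0\to\infty$ with $n$. Also,
\[
t_n=t_{l_0}+Nw_n+3T\sum_{l\in W_n}L_l .
\]
Since $L_l/J_l\le\min\{1,\eps_l+1/J_l\}$ and $J_l\to\infty$, we get
\begin{equation}\label{eq:w}
w_n\ge c't_n,\qquad(1-\delta_n)t_n\le Nw_n\le t_n .
\end{equation}

\mypar{The meaning of test (c)} Suppose all sensors pass (a). Then $u=\hat\theta(n)\circ s^q$ in the $q$-th slot of every period in the window. By \eqref{eq:identity}, all sensors pass (c) if and only if
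\begin{equation}\label{eq:c}
\|\bar\nu^q-A_{\hat\theta(n)}s^q\|_\infty\le\eps_n\qquad\text{for all }q .
\end{equation}

\mypar{Power} All guesses in epoch $l$ are correct if $\|\bar y(t_l)\|_\infty\le R$, $\theta f^\top\bar y(t_l)>C/2$, and the exchange of Step 1 has $\Xi\le C/(2\|f\|_1)$. By \eqref{eq:S2}, \eqref{eq:S3} and Lemma~\ref{lem:exchange}, some guess in epoch $l$ is wrong with probability at most $c\exp(-c'\eps_l^2t_l)$.

Suppose all guesses in the epochs $W_n\cup\{n\}$ are correct. Then (a) holds and $A_{\hat\theta(n)}=0$. A complaint thus requires $\|\bar y(t_n)-\theta m\|_\infty>\eps_n$, or $\|\bar\nu^q\|_\infty>\eps_n$ for some $q$. An alert without a complaint requires $\Xi>1/2$ in Step 2. Let $\pi_n$ be the probability that some sensor complains or is alerted in epoch $n$. Using $n\le t_n$, \eqref{eq:S1}, \eqref{eq:w} and \eqref{eq:loud}, we obtain, for large $n$,
\[
\pi_n\le c\,t_ne^{-c'\eps_n^2\sqrt{t_n}}+c\,e^{-c'\eps_n^2t_n}+2Te^{-Ct_n}\le\exp(-t_n^{1/3}).
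\]
By Lemma~\ref{lem:exchange}, each symbol in Steps 2 and 3 has second moment at most $2g_n^2R^2\pi_n+1/(c_0L_n)$. This tends to $0$, because $g_n\le b\log^2(t_n+1)$ and $L_n\to\infty$. In Step 1, $u_j^2\le P_j$. In each period of Step 4, sensor $j$ spends energy at most $NP_j$, by \eqref{eq:wave}. So \eqref{eq:power} holds under $\Pp_\theta$.

\mypar{Error probability} Let $\mathcal B$ be the event that $\|\bar y(t_n)\|_\infty>R$, or that $\Xi>\eps_n$ in Step 2 or Step 3 of epoch $n$. By \eqref{eq:S2} and \eqref{eq:loud}, $\Pp_\theta(\mathcal B)\le ce^{-Ct_n}$. Suppose that $\mathcal B$ does not occur and that $\psi_i(n)\ne\theta$. There are two cases.

\emph{Some sensor complains.} Since $\eps_n\le1/3$, all sensors are alerted. So $\|\hat z_i-\bar y(t_n)\|_\infty\le\eps_n$ in Step 3, and the error implies $\theta f^\top\bar y(t_n)\le\|f\|_1\eps_n$. By \eqref{eq:S3}, this has probability at most $e^{-t_n(C-\delta_n)}$.

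\emph{No sensor complains.} Then nobody is alerted, and $\psi_i(n)=\hat\theta_i(n)$. Hence $\hat\theta(n)=\theta(1-2\cdot1_\cS)$ for some cut $\cS\ni i$, and $A_{\hat\theta(n)}=-2\theta A_{1_\cS}$. Test (b) and \eqref{eq:c} give
\begin{equation}\label{eq:split}
\|\bar y(t_n)-\theta(1-2\cdot1_\cS)\circ m\|_\infty\le\eps_n,\qquad
\|\bar\nu^q+2\theta A_{1_\cS}s^q\|_\infty\le\eps_n\quad(q=1,\dots,N).
\end{equation}
For each fixed $\cS$, these are $N+1$ independent events that involve only the noises, and $\bar\nu^q\sim\mathcal N(0,S_\nu/w_n)$. By \eqref{eq:S4}, \eqref{eq:box}, \eqref{eq:wave} and \eqref{eq:w}, their intersection has probability at most
\[
\exp\big(-2t_n\|m\circ1_\cS\|_\zeta^2-4Nw_n\Gamma_K(1_\cS)+c\,\eps_nt_n\big)\le\exp\big(-t_n(4G_K(1_\cS)-\delta_n)\big).
\]

We add the bounds for $\mathcal B$, for the first case, and for the $2^{N-1}$ cuts containing $i$. This gives
\[
\Pp_\theta(\psi_i(n)\ne\theta)\le c\,\exp\big(-t_n(E_i^\star(K)-\delta_n)\big).
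\]
The decision $\psi_i(n)$ is used only at times $k<t_{n+2}\le(1+\delta_n)t_n$. Consequently,
\[
E_i\ge E_i^\star(K)-c\,\eps_\infty\qquad\text{for all }i .
\]

\mypar{Choice of $\eps$} Every symbol in epoch $n$ has magnitude at most $\max\{bR/\eps_n^2,\ \max_j\sqrt{NP_j}\}$. A small constant $\eps$ proves the second assertion of part 3. The choice
\[
\eps(t)=\min\Big\{\frac13,\ \max\Big\{\frac1{\log(t+1)},\sqrt{\frac{bR}{U(t)}}\Big\}\Big\}
\]
has $\eps_\infty=0$, and $bR/\eps_n^2\le U(t_n)$ for large $n$. It proves part 2 and the first assertion of part 3. \hfill$\blacksquare$

\section{Extensions to Non-Gaussian and Degenerate Noises}
\label{sec:ext}

\mypar{Non-Gaussian observations} Keep the Gaussian links. Let the observations be independent across sensors and time, and independent of the link noise, with $y_j(k)\sim p_j^\theta$. Assume that $p_j^+$ and $p_j^-$ are mutually absolutely continuous. Assume also that $\lambda_j=\log(dp_j^+/dp_j^-)$ has a finite moment generating function near $0$ under both hypotheses. Let $D_j^\theta=\theta\,\E_\theta\lambda_j$ be the divergence of $p_j^\theta$ from $p_j^{-\theta}$. Let
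\[
C=-\min_{0\le s\le1}\log\E_+e^{-s\sum_j\lambda_j}
\]
be the centralized Chernoff information, and assume $C>0$.

\begin{theorem}\label{thm:ng}
In this setting, Theorem~\ref{thm:main} holds with
\[
E_i^\star(K)=\min\Big\{C,\ \min_{\cS\ni i}\ \min_{\theta=\pm1}\Big(\sum_{j\in\cS}D_j^\theta+4\Gamma_K(1_\cS)\Big)\Big\}.
\]
\end{theorem}
\begin{IEEEproof}
In the converse, let $y^+$ and $y^-$ be independent observation sequences drawn under the two hypotheses. The seed and the link noise are still shared. Then \eqref{eq:div} holds with $D(y'\|y^+)=k\sum_{j\in\cS}D_j^-$, and the rest of the argument is the same. Interchanging the hypotheses leaves $K_k$ unchanged and gives the bound with $D_j^+$.

In the detector, replace $\bar y_j(t)$ by the average $\bar\lambda_j(t)$ of the first $t$ log-likelihood ratios of sensor $j$. Replace $f$ by $1$, and the two means $\pm m_j$ by $\pm D_j^\pm$. The analysis used the observations only through \eqref{eq:S1}--\eqref{eq:S4} and their independence from the link noise. The analogues of \eqref{eq:S1} and \eqref{eq:S2} are Chernoff bounds, valid by the moment assumption. The analogue of \eqref{eq:S3} is Markov's inequality for $\exp(-st\theta\sum_j\bar\lambda_j(t))$, with the optimal $s\in[0,1]$. Finally, $\E_\theta e^{-t\theta\bar\lambda_j(t)}=1$ gives
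\[
\Pp_\theta\big(\theta\bar\lambda_j(t)\le-D_j^{-\theta}+\eta\big)\le e^{-t(D_j^{-\theta}-\eta)} .
\]
Multiplying over $j\in\cS$ gives \eqref{eq:S4}, with $\sum_{j\in\cS}D_j^{-\theta}$ in place of $2\|m\circ1_\cS\|_\zeta^2$.
\end{IEEEproof}

\mypar{Degenerate link noise} Suppose $S_\nu$ is singular. Replace $S_\nu^{-1}$ by the pseudoinverse, and omit from \eqref{eq:Estar} every cut for which the range of $A_{1_\cS}$ is not contained in the range of $S_\nu$. For the remaining cuts, $h(t)$ lies in the range of $S_\nu$, so the converse is unchanged, and so is the estimate of \eqref{eq:split}. If $K\succ0$, the $s^q$ span $\mathbb R^N$. An omitted cut then has some $A_{1_\cS}s^q$ outside the range of $S_\nu$, so \eqref{eq:split} has probability zero once $\eps_n$ is small. Thus part 1 of Theorem~\ref{thm:main} holds, and parts 2 and 3 hold for $K\succ0$. Such $K$ are dense in $\cK$, so this determines the closure of the set of achievable exponents.

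\section{Conclusion}
\label{sec:concl}

Under a mean square power constraint, one quadratic form governs distributed detection over Gaussian links. Its minimum over real vectors gives the best linear exponents. Its minimum over cuts, multiplied by four and capped at $C$, gives the best exponents of all. In particular, communication noise below an explicit threshold does not reduce the exponent of any sensor.

The optimal detector needs a common schedule, and on rare occasions it transmits above its average power. We have not determined the optimal exponents under the hard limit $u_j(k)^2\le P_j$, for which Theorem~\ref{thm:main} gives only an upper bound.

\appendices
\section{Proof of Theorem~\ref{thm:lin}}
\label{app:lin}

\mypar{Positive definiteness} Suppose $G_K(\phi)=0$ for some $\phi\ne0$. Then $E_i^{\rm lin}(K)=0$ for each $i$ with $\phi_i\ne0$. If moreover $K\succ0$, then $A_\phi=0$, so $\phi$ is constant by Assumption~\ref{as:2}. Then $m\circ\phi=0$ contradicts Assumption~\ref{as:3}. This proves the last two assertions of the theorem. For $M_K\succ0$, the formula $E_i^{\rm lin}(K)=1/[M_K^{-1}]_{ii}$ follows from Cauchy--Schwarz and its equality case.

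\mypar{Part 1} Feed the linear detector the observations $\vartheta m+\zeta$, for an arbitrary real $\vartheta$. By induction on $t$, $u(t)$ equals $\vartheta a(t)$ plus an affine function of the noises that does not depend on $\vartheta$. Here $a(t)$ is deterministic. Likewise, the decision variable of sensor $i$ at time $k$ is
\[
\vartheta\mu+\beta+\ell^\top w ,
\]
where $w$ stacks the noises up to time $k$, and $\mu,\beta,\ell$ are deterministic. Define $K_k$ and $K$ as in Subsection~\ref{sub:conv}.

Let $\phi_i=1$, and apply Lemma~\ref{lem:splice} with $y^{(j)}=\phi_jm+\zeta$. The spliced input is $(\zeta(t)+m\circ\phi,\ \nu(t)+A_\phi a(t))$. This is the input with $\vartheta=0$ and noise $w+v$, where $v$ stacks the deterministic shifts $(m\circ\phi,A_\phi a(t))$, $t\le k$. On this input, sensor $i$ has the same data as with $\vartheta=1$ and noise $w$. So $\beta+\ell^\top(w+v)=\mu+\beta+\ell^\top w$, that is, $\mu=\ell^\top v$. By Cauchy--Schwarz,
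\[
\mu^2\le\mathrm{Var}(\ell^\top w)\;v^\top\mathrm{Cov}(w)^{-1}v=\mathrm{Var}(\ell^\top w)\cdot2k\,G_{K_k}(\phi).
\]
The decision variable is Gaussian with means $\beta\pm\mu$ under the two hypotheses. Hence $P_i^e(k)\ge\mathcal Q\big(\sqrt{2kG_{K_k}(\phi)}\big)$. Along the subsequence, this gives $E_i\le G_K(\phi)$.

\mypar{Part 2} Write $M=M_K$ and $\Sigma=\mathrm{Diag}(S_\zeta,S_\nu)$. Define matrices $B_q$ by $B_q\phi=(m\circ\phi,\ A_\phi s^q)\in\mathbb R^{N+d}$. By \eqref{eq:wave},
\begin{equation}\label{eq:B}
\sum_qB_q^\top\Sigma^{-1}B_q=2NM .
\end{equation}
Sensor $i$ keeps an estimate $x_i(n)$ of $\theta$, with $x(0)=0$, and always announces the sign of its latest estimate. Put $\tilde x(n)=x(n)-\theta1$ and $\tau_n=Nn(n+1)/2$.

Round $n$ begins with $n$ periods of $N$ slots. In the $q$-th slot of a period, sensor $j$ sends $x_j(n-1)s_j^q$. The sensors form the innovation and consensus residuals
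\[
y_i(k)-m_ix_i(n-1),\qquad r_e(k)-x_{o(e)}(n-1)[As^q]_e .
\]
By \eqref{eq:identity}, these stack to $(\zeta(k),\nu(k))-B_q\tilde x(n-1)$. Their sum over the $n$ periods is
\[
\rho^q(n)=w^q(n)-nB_q\tilde x(n-1),
\]
where the vectors $w^q(n)\sim\mathcal N(0,n\Sigma)$ are independent.

Each coordinate of each $\rho^q(n)$ is known to one sensor. It is sent to all sensors by an exchange with $g=n^{-1/4}$, $L=1$ and $R=\infty$. These exchanges are linear and take a bounded number of slots per round. Sensor $i$ then uses its own copies to compute the $i$-th coordinate of
\begin{equation}\label{eq:rec}
x(n)=x(n-1)+\frac1{\tau_n}\Big((2M)^{-1}\sum_qB_q^\top\Sigma^{-1}\rho^q(n)+\xi(n)\Big).
\end{equation}
Here $\xi(n)$ collects the errors in the copies. By Lemma~\ref{lem:exchange}, it is a linear function of the link noise in the exchange slots of round $n$, and $\E\|\xi(n)\|^2=O(\sqrt n)$.

Let $\chi(n)=(2M)^{-1}\sum_qB_q^\top\Sigma^{-1}w^q(n)$. By \eqref{eq:B}, it has covariance $nN(2M)^{-1}$. Since $\tau_n-nN=\tau_{n-1}$, \eqref{eq:B} also turns \eqref{eq:rec} into
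\[
\tau_n\tilde x(n)=\tau_{n-1}\tilde x(n-1)+\chi(n)+\xi(n).
\]
We have $\tau_0=0$, and all the $\chi(n)$ and $\xi(n)$ are independent. So for $n\ge1$, $\tilde x(n)$ is a centered Gaussian vector with covariance
\[
\frac1{\tau_n}\big((2M)^{-1}+O(n^{-1/2})\big).
\]
The estimate $x(n)$ is in use at times $k=\tau_n+O(n)$, with error probability $\mathcal Q\big(\mathrm{Var}(\tilde x_i(n))^{-1/2}\big)$. Hence $E_i=1/[M^{-1}]_{ii}$.

It remains to check the power. Since $\E x_j(n)^2\to1$, the periods use average power tending to $K_{jj}\le P_j$. Since $\E\|\tilde x(n)\|^2=O(n^{-2})$, we have $\E\|\rho^q(n)\|^2=O(n)$. By Lemma~\ref{lem:exchange}, the exchanges in round $n$ use expected energy $O(\sqrt n)$. Over the first $n$ rounds this totals $O(n^{3/2})=o(\tau_n)$. So the detector is admissible. \hfill$\blacksquare$

\section{The Gaussian Channel with Active Noisy Feedback}

In~\cite{KLW}, an encoder sends an equiprobable bit in $n$ uses of a Gaussian channel with noise variance $\sigma^2$. After each use, the decoder sends back a function of all its outputs over an independent Gaussian channel with noise variance $\sigma_{\rm FB}^2$. The expected total energies are at most $nP$ and $nP_{\rm FB}$. By \cite[(14), (15)]{KLW}, the optimal exponent lies between
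\[
\frac{2P}{\sigma^2}+\frac{2P_{\rm FB}}{\sigma_{\rm FB}^2}
\quad\text{and}\quad
\frac{(\sqrt{P+\sigma^2}+\sqrt P)^2}{\sigma^2}+\frac{\big(\sqrt{P_{\rm FB}+\sigma_{\rm FB}^2}+\sqrt{P_{\rm FB}}\big)^2}{\sigma_{\rm FB}^2}.
\]

\begin{corollary}
The optimal exponent equals $2P/\sigma^2+2P_{\rm FB}/\sigma_{\rm FB}^2$.
\end{corollary}
\begin{IEEEproof}
Regard the encoder as sensor $1$, with $y_1(k)=\theta$, and the decoder as sensor $2$, with $y_2(k)=0$. Use $k=2n$ slots, with the encoder transmitting in odd slots and the decoder in even slots. Inequality \eqref{eq:div} did not use the law of the observations. For $\cS=\{2\}$ we have $y'=y^+$, so its right side is
\[
2\sum_{t\le2n}\Big(\frac{\E a_1(t)^2}{\sigma^2}+\frac{\E a_2(t)^2}{\sigma_{\rm FB}^2}\Big)\le nE,\qquad E=\frac{2P}{\sigma^2}+\frac{2P_{\rm FB}}{\sigma_{\rm FB}^2}.
\]
As in \eqref{eq:finite}, any code with error probability $p<1/2$ satisfies $(1-2p)\log(1/(2p))\le nE+\log2$. So the exponent is at most $E$. The reverse inequality is \cite[(15)]{KLW}.
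\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{JMX} D.~Jakoveti\'c, J.~M.~F. Moura, and J.~Xavier, ``Distributed detection over noisy networks: Large deviations analysis,'' \emph{IEEE Trans. Signal Process.}, vol.~60, no.~8, pp.~4306--4320, 2012. Statement numbers refer to arXiv:1108.1410.
\bibitem{Bajovic} D.~Bajovi\'c, D.~Jakoveti\'c, J.~Xavier, B.~Sinopoli, and J.~M.~F. Moura, ``Distributed detection over random networks: Large deviations performance analysis,'' arXiv:1012.4668, 2010.
\bibitem{Carpentiero} M.~Carpentiero, F.~Scala, V.~Matta, and A.~H. Sayed, ``A fundamental limit in decentralized decision-making,'' arXiv:2609.07479, 2026.
\bibitem{Kar} S.~Kar, R.~Tandon, H.~V. Poor, and S.~Cui, ``Distributed detection in noisy sensor networks,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2011.
\bibitem{KLW} Y.-H. Kim, A.~Lapidoth, and T.~Weissman, ``Error exponents for the Gaussian channel with active noisy feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011. Equation numbers refer to arXiv:0909.4203.
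\bibitem{PD} K.~Palacio-Baus and N.~Devroye, ``Achievable error exponents of one-way and two-way AWGN channels,'' arXiv:1901.06441, 2019.
\bibitem{Han} T.~S. Han, ``Hypothesis testing with multiterminal data compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~33, 1987.
\bibitem{LS} Y.~H. Ling and J.~Scarlett, ``Maxflow-based bounds for low-rate information propagation over noisy networks,'' arXiv:2304.02226, 2023.
\bibitem{Elias} P.~Elias, ``Networks of Gaussian channels with applications to feedback systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~13, 1967.
\bibitem{Nam} H.~Nam, J.~Jang, V.~Tripathi, and D.~J. Love, ``KKTCode: Asymptotically optimal linear codes for noisy feedback AWGN channels,'' arXiv:2609.32118, 2026.
\bibitem{BH} P.~Barooah and J.~P. Hespanha, ``Error scaling laws for linear optimal estimation from relative measurements,'' arXiv:0904.2863, 2009.
\end{thebibliography}
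\end{document}
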